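\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{exm}[subsection]{Example}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
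\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Gys}{\mathrm{Gys}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Emb}{\mathrm{Emb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\newcommand{\uHom}{\ul{\Hom}}

\begin{document}
\title[Duality for log smooth morphisms]{Poincar\'e duality for all log smooth morphisms in logarithmic motivic homotopy theory}
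\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Poincar\'e duality in $\logSH$ for every separated log smooth morphism of fs log schemes, with no projectivity, strictness, saturation, or verticality hypothesis.
For a vertical morphism, the dualizing object is the Thom space of the log differentials.
For any other morphism it is not invertible, and it computes cohomology relative to the horizontal boundary.
We also prove the support property and the projection formula for all proper morphisms of fs log schemes.
\end{abstract}
\maketitle

\section{Introduction}

For a smooth proper morphism of schemes $f\colon X\to S$, motivic Poincar\'e duality compares the two adjoints of $f^*$ through an isomorphism
\begin{equation}
\label{classical}
f_\sharp\simeq f_*\Sigma^{\Omega_f^1}.
\end{equation}
In the $\infty$-category $\logSH$ of Binda-Park-{\O}stv{\ae}r \cite{logSH}, the functor $f_\sharp$ exists for every log smooth $f$.
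This paper determines what becomes of \eqref{classical} in that generality.

\medskip

For $\SH$, the isomorphism \eqref{classical} is due to Voevodsky, R\"ondigs, and Ayoub \cite{Ayo} when $f$ is projective and to Cisinski-D\'eglise \cite{CD} when $f$ is proper.
Park \cite{thesis,logshriek,logsix} developed six operations and duality for fs log schemes after inverting $\A^1$.
These works rely on the localization property, which fails in $\logSH$.

\medskip

Without $\A^1$-invariance, Annala-Hoyois-Iwasa \cite{AHI} obtained \eqref{classical} for projective $f$ in their $\infty$-category $\MS$, using Tang's Gysin map \cite{Tang}.
Park \cite[Theorem A]{Par} obtained it for projective $f$ in $\logSH$.
For a saturated variant of $\logSH$, his Theorem 8.2 permits a log structure on $S$, provided that $f$ is strict.
Zhang \cite{Zhang} has since constructed a six-functor formalism for $\MS$ (see also \cite{Cat}), and Park \cite{MSlog} has shown that $\MS\simeq \logSH$ over schemes.
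Together, the last two results settle the case of trivial log structures.
They do not treat semistable degenerations, Kummer covers, or families with boundary as morphisms of log schemes.
Our main result includes all of these.

\begin{thmalpha}[See Theorem \ref{main}]
\label{A}
Let $f\colon X\to S$ be a proper log smooth morphism of fs log schemes.
Then $f_*$ has a right adjoint $f^!$, and with $\omega_f:=f^!1_S\in\logSH(X)$ we have
\[
f_*(\omega_f\otimes -)\xrightarrow{\simeq}f_\sharp,
\qquad
\omega_f\otimes f^*(-)\xrightarrow{\simeq}f^!.
\]
Moreover, $M_S(X)$ is dualizable.
The two isomorphisms hold for every separated log smooth $f$ once $f_*$ is replaced by the functor $f_!$ of Construction \ref{shriek}.
\end{thmalpha}

Recall that $f$ is \emph{vertical} if every local section of $\cM_X$ locally divides a section coming from $\cM_S$.
In the topological picture of Nakayama-Ogus \cite{NO}, an exact log smooth morphism is a family of manifolds with boundary, and it is vertical when the boundary is empty.
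The object $\omega_f$ reflects this dichotomy.

\begin{thmalpha}[See Theorems \ref{vertical}, \ref{main}, \ref{sharp} and Proposition \ref{pair}]
\label{B}
Let $f\colon X\to S$ be a separated log smooth morphism.
\begin{enumerate}[\upshape(1)]
\item The object $\omega_f$ is invertible if and only if $f$ is vertical, and then $\omega_f\simeq \Th(\Omega_f^1)$.
\item If $g\colon Y\to X$ is separated log smooth, then $\omega_{fg}\simeq\omega_g\otimes g^*\omega_f$.
\item Suppose that $\pi\colon X\to X'$ adds a relative strict normal crossing divisor with components $i_k\colon D_k\to X'$ to the log structure of a vertical log smooth $X'$ over $S$. Then
\[
\pi_*\omega_f\simeq \Th(\Omega^1_{X'/S})\otimes\bigotimes_k\fib(1\to i_{k*}1).
\]
\end{enumerate}
\end{thmalpha}

These formulas compute the sections of $\omega_f$ on a set of generators of $\logSH(X)$ for every $f$, see Proposition \ref{generators}(3).
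Unlike in topology, $\omega_f$ is in general not the extension by zero of $\Th(\Omega_f^1)$ from the vertical locus.
For $\square=(\P^1,\infty)$ over a field, that formula would give $M(\A^1)\simeq 1$.

\medskip

The proofs rest on the following result, which does not assume smoothness.

\begin{thmalpha}[See Theorems \ref{support}, \ref{exchange}, and \ref{projection}]
\label{C}
Let $f$ be a proper morphism of fs log schemes.
Then $f_*$ satisfies the projection formula, and it commutes with $g_\sharp$ for every vertical log smooth $g$.
In particular, it commutes with extension by zero along open immersions.
\end{thmalpha}

The last assertion, the support property, is the heart of the paper.
It does not follow from the axioms in \cite[\S 2]{Par}: the theory $X\mapsto\SH(X-\partial X)$ satisfies them and violates the support property for $\A_\N\to\A^1$.
We prove it by building a log motivic spectrum by hand from embeddings into smooth schemes, in the spirit of Hartshorne's construction of algebraic de Rham cohomology \cite{Har}.
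Duality for vertical morphisms is then reduced to projective spaces and the nodal family $xy=t$.
To pass to arbitrary log smooth morphisms, we show that $\logSH(X)$ is generated by objects that are vertical over $X$ and have a normal crossing boundary over $S$.

We do not use \cite{Cat,MSlog,Zhang}.
We do not construct the higher coherences of $f\mapsto f_!$, and apart from log smooth base change we prove only the base change formula in Proposition \ref{basechange}.

\subsection*{Notation and conventions}
Our reference for log geometry is \cite{Ogu}.
Log schemes are fs, quasi-compact, and quasi-separated, with Zariski log structures.
In particular, open subschemes are taken to be quasi-compact.
Fiber products are fs, and a scheme carries the trivial log structure.
A morphism is proper, separated, or of finite type if the underlying morphism of schemes is.
The word ``generate'' allows colimits, shifts, and Tate twists.

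\medskip

\begin{tabular}{l|l}
$\ul{X}$ & underlying scheme of $X$\\
$\A_P$ & $\Spec\Z[P]$ with the log structure given by the monoid $P$\\
$\lSm_S$ & category of log smooth log schemes over $S$\\
$\sT(S)$ & abbreviation for $\logSH(S)$\\
$\Gamma(Y,\cF)$ & hom spectrum from $1_Y$ to the pullback $\cF_Y$ of $\cF$\\
$\cF^\vee$ & internal hom $\uHom(\cF,1)$\\
$\Th(\cE)$, $\Sigma^{\cE}$ & Thom space of $\cE$ and tensor product with it, as in \cite[\S 3]{Par}
\end{tabular}

\section{Generators}

An object of $\sT(S)$ is a sequence of presheaves of spectra $E_n$ on $\lSm_S$ with isomorphisms $E_n\simeq\Omega_{\P^1}E_{n+1}$, where each $E_n$ satisfies strict Nisnevich descent and inverts the dividing covers and the projections $Y\times\square\to Y$.
See \cite{logSH} and \cite[\S 2.2]{logA1}.
Zariski locally on its target, a dividing cover is dominated by a log blow-up \cite[\S A.11]{logDM}.
We use the following formal properties freely.
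\begin{itemize}
\item $\sT(S)$ is stable, presentably symmetric monoidal, and generated by the compact objects $M_S(Y)$ for $Y\in\lSm_S$. Hence every $f_*$ preserves colimits.
\item For log smooth $f$, the left adjoint $f_\sharp$ of $f^*$ satisfies the base change and projection formulas. Hence $f^*$ commutes with direct images and internal homs. If $f$ is a dividing cover, $f^*$ is an equivalence.
\item Given a finite open cover, every $\cF$ is a finite colimit of the objects $j_\sharp j^*\cF$, where $j$ runs over the intersections.
\item (Excision) If a separated strict \'etale morphism $e$ is an isomorphism over a closed subscheme $Z$ with quasi-compact complement, then $e_\sharp$ and $e^*$ are inverse equivalences on objects vanishing outside $Z$.
\end{itemize}

The inputs from \cite{Par} concern smooth schemes only.
Let $i\colon Z\to V$ be a closed immersion of smooth schemes over a scheme $S$, with normal bundle $\rN_i$ and structural morphism $f\colon V\to S$.
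Let $u\colon (V,Z)\to V$ be the blow-up along $Z$, with the log structure of the exceptional divisor.
\begin{enumerate}[(P1)]
\item Deformation to the normal cone gives a cofiber sequence
\begin{equation}
\label{gysinseq}
(fu)_\sharp u^*\to f_\sharp\xrightarrow{\Gys}(fi)_\sharp\Sigma^{\rN_i}i^*
\end{equation}
by \cite[Theorems 4.1, 4.2]{Par}.
\item The composite $f_\sharp i_*\xrightarrow{\Gys}(fi)_\sharp\Sigma^{\rN_i}i^*i_*\to(fi)_\sharp\Sigma^{\rN_i}$ is invertible \cite[Theorem 8.1]{Par}.
\item Let $r\colon\P^n\to\Spec\Z$. The adjoint $r_\sharp\to r_*\Sigma^{\Omega_r^1}$ of the Gysin morphism $r^*r_\sharp\simeq p_{2\sharp}p_1^*\to\Sigma^{\Omega_r^1}$ of the diagonal is invertible \cite[Proposition 7.9]{Par}.
\item If $Z$ is a divisor and $\cE$ is a vector bundle on $V$, then $\Th(\cE(-Z))\simeq\Th(\cE)$ in $\sT(V,Z)$ \cite[Proposition 3.5]{Par}.
\end{enumerate}

If $P$ is a chart of $S$ and $P\to Q$ is a map of fs monoids, we put $S_Q:=S\times_{\A_P}\A_Q$.
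The following form of the chart criterion avoids \'etale localization at the cost of a torus factor.
This factor is harmless because $Y$ is a retract of $Y\times\G_m^m$.

\begin{lem}
\label{chart}
Let $g\colon Y\to S$ be a morphism, let $y\in Y$, and let $P$ be a chart of $S$ with $P^\gp$ free.
After shrinking $Y$ around $y$, there is an fs monoid $Q$ with $P\oplus\N^m\subset Q\subset P^\gp\oplus\Z^m$ and the following properties.
\begin{enumerate}[\upshape(1)]
\item $g$ factors through a strict morphism $Y\to S_Q$, and $Q/Q^\times\simeq\ol{\cM}_{Y,y}$.
\item If $g$ is log smooth, then the morphism $Y\times\G_m^m\to S_Q$ given by the torus action is strict smooth.
\end{enumerate}
In particular, $S_Q\in\lSm_S$, and $g$ is vertical at $y$ if and only if $P\to Q$ is vertical.
\end{lem}
\begin{proof}
Choose sections $x_1,\ldots,x_m$ of $\cM_Y$ generating $\ol{\cM}_{Y,y}$, and let $Q$ be the preimage of $\ol{\cM}_{Y,y}$ in $P^\gp\oplus\Z^m$.
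This is a chart near $y$ by \cite[Lemma 2.10]{Kato}, which gives (1).

The morphism in (2) is strict, and $S_Q$ is log \'etale over $S\times\A_{\N^m}$.
So it suffices to show that
\[
Y\times\G_m^m\to S\times\A_{\N^m},\qquad (y,\lambda)\mapsto (g(y),\lambda_1x_1,\ldots,\lambda_mx_m)
\]
is log smooth.
Given a lifting problem along a strict square-zero thickening $T_0\to T$, first lift the map to $Y$ locally, using that $g$ is log smooth.
Since $\ol{\cM}_T=\ol{\cM}_{T_0}$, the prescribed sections of $\cM_T$ differ from the pullbacks of the $x_k$ by unique units.
These units complete the lift.
\end{proof}

\begin{df}
A strict closed immersion $i\colon Z\to V$ in $\lSm_S$ is a \emph{regular pair} if near each of its points, $Z$ is the preimage of $S\times 0$ under a log smooth morphism $V\to S\times\A^c$.
The morphism $u\colon(V,Z)\to V$ and the bundle $\rN_i$ are then defined as for schemes, and locally they are pulled back from $0\subset\A^c$.
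\end{df}

\begin{prop}
\label{gysin}
Let $i\colon Z\to V$ be a regular pair over $S$.
\begin{enumerate}[\upshape(1)]
\item $\sT(V)$ is generated by the $M_V(V_1)$ such that $V_1$ and $Z\times_VV_1$ are strict smooth over some $B\in\lSm_S$.
\item The cofiber sequence \eqref{gysinseq} holds for $i$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $Y\in\lSm_V$. Away from $Z$ we take $B=V_1=Y$.
Near $Z$, Lemma \ref{chart} for $Y\to S\times\A^c$ shows that locally $Y\times\G_m^m$ is strict smooth over $S_Q\times\A^c$, and we take $B=S_Q$.

(2) The deformation space gives a zigzag of natural transformations between $\cofib((fu)_\sharp u^*\to f_\sharp)$ and $(fi)_\sharp\Sigma^{\rN_i}i^*$, see \cite[Proof of Theorem 4.2]{Par}.
Its value on $M_V(V_1)$ is the deformation zigzag of the pair $Z\times_VV_1\to V_1$.
For $V_1$ as in (1), this comes from a pair of smooth $\ul{B}$-schemes by pulling back to $B$ and applying $(B\to S)_\sharp$.
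It is therefore invertible by (P1).
\end{proof}

\begin{df}
\label{elementary}
Let $X'\in\lSm_S$. Strict closed subschemes $D_1,\ldots,D_a$ form a \emph{relative strict normal crossing divisor} $D$ if near each point, those passing through the point are the preimages of the coordinate hyperplanes under a log smooth morphism $X'\to S\times\A^m$.
Adding them to the log structure gives $(X',D)\in\lSm_S$.

An object $V\in\lSm_S$ is \emph{elementary} if it is quasi-affine and strict smooth over $B\times\A_{\N^a}$, where $B\in\lSm_S$ is affine, vertical over $S$, and has a chart.
Then $V=(V',D)$, where $V'$ is $\ul{V}$ with the log structure coming from $B$, and $D$ is defined by the $a$ coordinates.
\end{df}

\begin{prop}
\label{generators}
Let $X\in\lSm_S$.
\begin{enumerate}[\upshape(1)]
\item The object $1_X$ lies in the thick subcategory generated by the $M_X(V)$ with $V$ vertical over $X$ and elementary over $S$.
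If $X$ is not vertical over $S$, then some such $V$ has $D\neq\emptyset$.
\item $\sT(S)$ is generated by the $M_S(Y)$ with $Y$ vertical over $S$.
\item $\sT(X)$ is generated by the $M_X(V)$ with $V$ as in \textup{(1)}.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Open subschemes of elementary objects are elementary, so the question is local.
We may thus assume that $S$ and $X$ are affine and that Lemma \ref{chart} applies at a given point $x$.
Choose a regular subdivision of the cone $\sigma:=\Hom(Q,\R_{\geq0})$.
Consider one of its cones, with $a$ rays vanishing on $P$ and $b$ further rays.
Its dual monoid is $\N^a\oplus Q_1$ with $Q_1=\N^b\oplus\Z^c$, and $P$ maps vertically into $Q_1$.
Since $Q_1^\gp/P^\gp$ is a summand of $\Z^m$, the log scheme $S_{Q_1}$ is log smooth and vertical over $S$.
Thus $S_Q$ has a dividing cover which is a union of open subschemes $S_{Q_1}\times\A_{\N^a}$.
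Their pullbacks to $X\times\G_m^m$ are elementary over $S$ and vertical over $X$.
This proves the first assertion.

If $X$ is not vertical at $x$, some ray of $\sigma$ vanishes on $P$.
Take a cone of maximal dimension in the subdivision containing this ray.
Its closed orbit maps onto the closed orbit of $\A_Q$, which contains the image of $x$.
The corresponding $V$ has a point at which all the $a\geq1$ coordinates vanish.

(2) By (1), elementary objects $V=(V',D)$ generate $\sT(S)$.
Removing the components of $D$ one at a time with \eqref{gysinseq}, we see that $M_S(V)$ is built from Tate twists of the motives of $V'$ and of the intersections of the $D_k$ in $V'$.
These are vertical over $S$.

(3) By (2), it is enough to generate $M_X(Y)$ for $Y$ vertical over $X$.
Apply (1) to $Y\in\lSm_S$, and then apply $(Y\to X)_\sharp$.
\end{proof}

\section{Fundamental classes}

Here we prove duality for two families over an arbitrary base: projective spaces and a degeneration of $\P^1$ to a nodal curve.
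The formal part is a version of an argument of Ayoub \cite[Proposition 1.7.16]{Ayo}, see also \cite[Proposition 5.7]{AHI}.
The nodal family has a similar role in Park's $\A^1$-local theory \cite{thesis}.

For a cartesian square
\begin{equation}
\label{square}
\begin{tikzcd}
Y'\ar[r,"g'"]\ar[d,"f'"']&X\ar[d,"f"]\\
Y\ar[r,"g"]&S
\end{tikzcd}
\end{equation}
with $g$ log smooth, let $\Ex(g,f)\colon g_\sharp f'_*\to f_*g'_\sharp$ be the exchange transformation.
It is a mate of both $f^*g_\sharp\simeq g'_\sharp f'^*$ and $f'_*g'^*\simeq g^*f_*$.

\begin{const}
\label{gamma}
Let $c\colon C\to S$ be log smooth.
Assume that $C\times_SC$ has a dividing cover $C^{[2]}$, stable under switching the factors, to which the diagonal lifts as a strict closed immersion $\delta$.
The projections $p_1,p_2\colon C^{[2]}\to C$ are strict along $\delta$, hence strict smooth near it.
So $\delta$ is a regular pair over $C$ in two ways.
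With $u\colon(C^{[2]},C)\to C^{[2]}$, put
\[
\gamma_k:=\cofib((p_ku)_\sharp u^*\to p_{k\sharp})\qquad(k=1,2).
\]
Then $\gamma_k\simeq\Sigma^{\Omega_c^1}\delta^*$ by Proposition \ref{gysin}.
The definition also gives
\begin{equation}
\label{fubini}
\gamma_k(\cH\otimes p_k^*\cF)\simeq\gamma_k\cH\otimes\cF,
\qquad
c_\sharp\gamma_1\simeq c_\sharp\gamma_2,
\end{equation}
compatibly with the analogous isomorphisms for $p_{k\sharp}$.

A \emph{fundamental class} of $c$ is a morphism $\eta\colon1_S\to c_\sharp\cL$, with $\cL$ invertible, such that
\[
\deg\eta\colon 1_C\xrightarrow{c^*\eta}c^*c_\sharp\cL\simeq p_{2\sharp}p_1^*\cL\to\gamma_2p_1^*\cL
\]
is an isomorphism.
All of this commutes with base change in $S$, so a pullback of a fundamental class is a fundamental class.
\end{const}

\begin{prop}
\label{ambi}
If $c$ has a fundamental class $\eta\colon1\to c_\sharp\cL$, then $c_\sharp(\cL\otimes-)\simeq c_*$, and $\Ex(c,f)$ is an isomorphism for every $f\colon X\to S$.
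\end{prop}
\begin{proof}
Put $R:=c_\sharp(\cL\otimes-)$.
Tensoring with $\eta$ gives a transformation $\id\to Rc^*$, again denoted by $\eta$.
Since $\deg\eta$ trivializes $\Sigma^{\Omega_c^1}\cL$, we also have
\[
\varepsilon\colon c^*R\cF\simeq p_{2\sharp}p_1^*(\cL\otimes\cF)\to\gamma_2p_1^*(\cL\otimes\cF)\simeq\cF.
\]
Up to an isomorphism of its target, $\varepsilon c^*\circ c^*\eta$ is $\deg\eta\otimes c^*(-)$.
Likewise, $R\varepsilon\circ\eta R$ is the composite
\[
c_\sharp(\cL\otimes\cF)\xrightarrow{\id\otimes\eta}c_\sharp p_{2\sharp}\cH\to c_\sharp\gamma_2\cH,
\qquad \cH:=p_1^*(\cL\otimes\cF)\otimes p_2^*\cL.
\]
By \eqref{fubini}, this is $c_\sharp(\cL\otimes\cF\otimes-)$ applied to $1\to\gamma_1p_2^*\cL$, which is $\deg\eta$ with the factors switched.
Thus both triangle composites are invertible.
It follows that the maps $\Hom(c^*\cG,\cF)\rightleftarrows\Hom(\cG,R\cF)$ induced by $\eta$ and $\varepsilon$ are equivalences, so $\eta$ is the unit of an adjunction.

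The same holds for the base change $c'$ of $c$ along $f$, and $f^*R\simeq R'f'^*$ matches the two units.
Hence $\Ex(c,f)$, evaluated on $f'^*\cL\otimes\cF$, is the canonical isomorphism $c_*f'_*\cF\simeq f_*c'_*\cF$.
\end{proof}

\begin{exm}
\label{projspace}
Let $r\colon\P^n\to\Spec\Z$ and $\cL:=\Th(\Omega_r^1)^{-1}$.
By (P3), the unit $1\to r_*1$ corresponds to a morphism $\eta\colon1\to r_\sharp\cL$, whose degree is the identity.
By pullback, $S\times\P^n\to S$ has a fundamental class for every log scheme $S$.
\end{exm}

Now let $S=\A_\N$ with coordinate $t$, and let $x$ be the coordinate of $\P^1$.
Let $b\colon C\to S\times\P^1$ be the blow-up along $x=t=0$, with the log structure of the divisor $t=0$, and let $E$ be the exceptional divisor.
Then $c\colon C\to S$ is log smooth and vertical.
It contains the open subscheme $N:=\{xy=t\}\simeq\A_{\N^2}$, and it is strict away from the node $x=y=0$.

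\begin{prop}
\label{node}
The morphism $c\colon C\to\A_\N$ has a fundamental class.
\end{prop}
\begin{proof}
Let $C^{[2]}$ be the log blow-up of $C\times_SC$ along the ideal generated by the two pullbacks of the equation of $E$.
The diagonal lifts to a closed immersion $\delta$.
At the node it lands where $x_1/x_2$ is a unit, and there $x_1y_1=x_2y_2$ shows that $x_1,y_1$ generate the log structure.
Hence $\delta$ is strict.

Write $r\colon S\times\P^1\to S$, and cover $S\times\P^1$ by $U_0:=\{x\neq\infty\}$ and $U_1:=\{x\neq0\}$.
The morphism $b$ is an isomorphism over $U_1$.
Let $(C,\infty)$ be $C$ with the section $x=\infty$ added to its log structure.
The function $x/t$ defines a dividing cover $(C,\infty)\to S\times\square$, so $M_S(C,\infty)\simeq1$.
Therefore the morphism $(C,\infty)\to S\times\square$ defined by $x$ also induces an isomorphism of motives.
Zariski descent now gives $M_S(b^{-1}U_0)\simeq M_S(U_0)$.
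Consequently,
\begin{equation}
\label{contract}
c_\sharp b^*\cF\xrightarrow{\simeq}r_\sharp\cF
\end{equation}
whenever $\cF_{U_0}$ is a shift of a Tate twist of $1$.
In particular, the class in Example \ref{projspace} lifts to $\eta\colon1\to c_\sharp b^*\cL$.

Over $U_1$, the projection $p_2$ is $C\times_SU_1\to U_1$, and $C\times_SU_1\to\P^1\times U_1$ is an isomorphism over a neighborhood of the diagonal.
By excision, $\deg\eta$ agrees over $U_1$ with the degree for $\P^1$, so it is invertible there.

We have $\Omega_c^1\simeq(b^*\Omega_r^1)(E)$, so (P4) identifies the target of $\deg\eta$ with $1_C$.
By \eqref{contract} for $\cF=1$, the map $b^*\colon\End(1_{S\times\P^1})\to\End(1_C)$ is an equivalence.
Thus $\deg\eta=b^*d$ for an endomorphism $d$ that is invertible on $U_1$.
The inclusion of $U_0$ factors through $S\times\square$, so $d|_{U_0}$ is pulled back from $S$.
It is invertible because it is invertible along $x=1$.
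Hence $d$ and $\deg\eta$ are invertible.
\end{proof}

\section{Support property}

For an open immersion $j\colon U\to S$, put $h_U:=\cofib(j_\sharp1\to1)$.
We use the same symbol for its pullbacks.
The functor $h_U\otimes-$ is the localization onto the objects vanishing on $U$, and its kernel is the image of $j_\sharp$.

A morphism $f\colon X\to S$ has the \emph{support property} if $h_U\otimes f_*j'_\sharp=0$ for every $U$, where $j'\colon f^{-1}U\to X$.
Since $f_*$ commutes with restriction to $U$, this is equivalent to the invertibility of $\Ex(j,f)$, and also to the invertibility of $h_U\otimes f_*\cF\to f_*(h_U\otimes\cF)$ for all $\cF$.
Projective spaces have this property by Proposition \ref{ambi} and Example \ref{projspace}.
The next result already covers closed immersions of affine schemes and the morphisms $X\to\ul{X}$ for affine $X$.

\begin{prop}
\label{key}
Let $S$ be an affine scheme, and let $f\colon X\to S$ be a morphism from a log scheme such that $\ul{X}$ is a closed subscheme of $\P^n_S$.
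Then $f$ has the support property.
\end{prop}
\begin{proof}
Fix $U$ and write $h:=h_U$.
To each $\cF\in\sT(X)$ we will attach a morphism $\cF\to\widetilde{\cF}$ by tensoring with $h$ inside ambient smooth schemes.

Step 1. \emph{Embeddings.}
Let $\cC\subset\lSm_X$ consist of those $Y$ with $\ul{Y}$ quasi-projective over $S$.
It contains the affine objects and is stable under open subschemes, so $\cC$ and $\lSm_X$ have the same Zariski sheaves.
Let $\Emb$ be the category of $S$-morphisms $\varphi\colon Y\to W$, written $(Y,W)$, where $Y\in\cC$, $W$ is a smooth separated $S$-scheme, and $\ul{\varphi}$ is a closed immersion.
Morphisms are commutative squares.
The exchange transformations for pullbacks and direct images make
\[
H_\cF(Y,W):=\Gamma(W,h\otimes\varphi_*\cF_Y)
\]
a presheaf of spectra on $\Emb$.
It receives a map from the presheaf $\Gamma(W,\varphi_*\cF_Y)=\Gamma(Y,\cF)$.

We record two formulas.
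If $W_1\to W$ is smooth and separated, smooth base change gives
\begin{equation}
\label{formA}
H_\cF(Y\times_WW_1,W_1)\simeq\Gamma(W_1,h\otimes\varphi_*\cF_Y).
\end{equation}
If $q\colon Y_1\to Y$ and the projection define a morphism $(Y_1,\P^m\times W)\to(Y,W)$, the support property of $\P^m$ gives
\begin{equation}
\label{formB}
H_\cF(Y_1,\P^m\times W)\simeq\Gamma(W,h\otimes\varphi_*q_*q^*\cF_Y).
\end{equation}

Step 2. \emph{The presheaf $H_\cF$ inverts every morphism $(Y,W_1)\to(Y,W)$ over $\id_Y$.}
Write $w\colon W_1\to W$.

Suppose first that $w$ is \'etale and an isomorphism over $\ul{Y}$.
Then it is an isomorphism over a finitely presented closed subscheme containing $\ul{Y}$, outside which $h\otimes\varphi_*\cF_Y$ vanishes.
The claim follows from \eqref{formA} and excision.
If $w$ is merely \'etale, then $\ul{Y}$ is open and closed in $w^{-1}(\ul{Y})$.
Choose an open $W_2\subset W_1$ meeting $w^{-1}(\ul{Y})$ exactly in $\ul{Y}$, and apply the first case to $W_2\to W_1$ and $W_2\to W$.

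Suppose next that $w$ is smooth.
By \eqref{formA}, the claim is Zariski local on $W$.
So we may assume that some open $W_2\subset W_1$ containing $\ul{Y}$ is \'etale over $\P^m\times W$.
The \'etale case and \eqref{formB} show that $H_\cF$ inverts all the morphisms in
\[
(Y,W_1)\leftarrow(Y,W_2)\to(Y,\P^m\times W)\to(Y,W).
\]

In general, $w$ factors as $W_1\to W_1\times_SW\to W$.
The second morphism is smooth and the first is a section of a smooth morphism, so both are inverted.

Step 3. \emph{Forgetting the embedding.}
Let $\rho\colon\Emb\to\cC$ be the projection.
Fix $Y\in\cC$ and an embedding $(Y,W_0)$.
The fiber $\Emb_Y$ is weakly contractible because of the natural zigzag $W_1\leftarrow W_1\times_SW_0\to W_0$.
Next, fix an object $(Y',W)$ and a morphism $Y\to Y'$.
The category of its lifts $(Y,W_1)\to(Y',W)$ is weakly contractible because of the natural zigzag
\[
W_1\leftarrow W_1\times_SW_0\to W\times_SW_0.
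\]
By cofinality, the left Kan extension of a presheaf along $\rho$ is computed at $Y$ as a colimit over $\Emb_Y^{\mathrm{op}}$.
Therefore $\rho^*$ identifies presheaves on $\cC$ with the presheaves on $\Emb$ that invert all morphisms in the fibers.
By Step 2, we may regard $H_\cF$ as a presheaf on $\cC$.

Step 4. \emph{The spectrum $\widetilde{\cF}$.}
A finite open cover of $Y$ extends to an open cover of a neighborhood of $\ul{Y}$ in $W$.
So $H_\cF$ is a Zariski sheaf by \eqref{formA}, and we extend it to $\lSm_X$.

Nisnevich descent can now be checked on the squares defined by an affine $Y$ and an affine strict \'etale $Y_1\to Y$ that is an isomorphism over a finitely presented closed subscheme $Z$ \cite[Theorem B.5.0.3]{SAG}.
Take $W$ to be an affine space over $S$, and lift $\ul{Y_1}$ to an affine \'etale $W_1\to W$ \cite[Tag 04D1]{Stacks}.
This morphism is an isomorphism over some finitely presented closed subscheme of $W$ that meets $\ul{Y}$ in $Z$.
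Our square is thus pulled back from a Nisnevich square over $W$, and \eqref{formA} applies.

If $q$ is the projection $Y\times\square\to Y$ or a log blow-up, then $\ul{q}$ is locally projective and $q_*q^*\simeq\id$.
So $H_\cF$ inverts $q$ by \eqref{formB}.
A dividing cover $Y_1\to Y$ is locally dominated by a log blow-up $Y_2\to Y$, and then $Y_2\simeq Y_2\times_YY_1\to Y_1$ is a log blow-up too.
Hence $H_\cF$ inverts all dividing covers.

Finally, \eqref{formA} for $W\times\P^1$ and its section at infinity gives an isomorphism $H_{\cF}\simeq\Omega_{\P^1}H_{\cF(1)[2]}$ of presheaves on $\Emb$, hence on $\cC$.
It is compatible with the corresponding isomorphism for $\Gamma(-,\cF)$.
The sequence $(H_{\cF(n)[2n]})_{n\geq0}$ is therefore an object $\widetilde{\cF}\in\sT(X)$, equipped with a natural morphism $\cF\to\widetilde{\cF}$.

Step 5. \emph{Conclusion.}
If $Y$ lies over $U$, we can choose $W$ over $U$.
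Hence $j'^*\widetilde{\cF}=0$.
If $j'^*\cF=0$, then every $\varphi_*\cF_Y$ vanishes over $U$, so $\cF\simeq\widetilde{\cF}$.

The whole construction also applies to $\id_S$.
Send an embedding $(V,W)$ for $S$ to the embedding $(X\times_SV,\P^n\times W)$ for $X$.
The support property of $\P^n$ and base change along the log smooth morphism $V\to S$ show that the induced map $\widetilde{f_*\cF}\to f_*\widetilde{\cF}$ is an isomorphism under $f_*\cF$.

Now let $\cF$ be in the image of $j'_\sharp$.
Then $\cF\to\widetilde{\cF}$ is zero, and so is $f_*\cF\to\widetilde{f_*\cF}$.
By naturality, the localization morphism factors as
\[
f_*\cF\to\widetilde{f_*\cF}\to(h\otimes f_*\cF)^{\sim}\simeq h\otimes f_*\cF.
\]
It is thus zero.
Since it becomes invertible after tensoring with $h$, we get $h\otimes f_*\cF=0$.
\end{proof}

\begin{thm}
\label{support}
Every proper morphism $f\colon X\to S$ has the support property.
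\end{thm}
\begin{proof}
The question is local on $S$, so we assume that $S$ is affine.
Let $\cF$ be in the image of $j'_\sharp$, and put $\cG:=f_*\cF$.

Suppose first that $\ul{f}$ is projective.
For an affine $V\in\lSm_S$, Proposition \ref{key} applies to $\pi\colon V\to\ul{V}$.
It also applies to $X\times_SV\to\ul{V}$, because an fs fiber product is finite over the fiber product of the underlying schemes.
Together with log smooth base change, these two facts give
\[
\pi_*(h_U\otimes\cG_V)\simeq h_U\otimes\pi_*\cG_V=0.
\]
The $M_S(V)$ generate $\sT(S)$, so $h_U\otimes\cG=0$.

In general, Zariski descent reduces us to $\cF=k_\sharp\cF_0$ for an affine open $k\colon V\to X$ contained in $f^{-1}U$.
Apply Chow's lemma \cite[Corollary 2.6]{Con} to the schematic closure of $V$.
We obtain a strict projective $q\colon X_1\to X$ that is an isomorphism over $V$ and such that $\ul{X_1}$ is projective over $\ul{S}$.
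Let $k_1\colon V\to X_1$ be the inclusion.
The first case for $q$ gives $\cF\simeq q_*k_{1\sharp}\cF_0$, and the first case for $fq$ gives $h_U\otimes\cG=0$.
\end{proof}

\section{Projection formula}

We now extend the support property from open immersions to all vertical log smooth morphisms.

\begin{thm}
\label{exchange}
In \eqref{square}, assume that $f$ is proper and $g$ is vertical log smooth.
Then $\Ex(g,f)$ is an isomorphism.
\end{thm}
\begin{proof}
Call a log smooth morphism $g$ \emph{good} if $\Ex(g,f)$ is invertible for all proper $f$.
Exchange transformations are compatible with composition.
So good morphisms are stable under composition, and we have the following cancellation rule, in which primes denote base change along $f$.
If $v\colon V\to Y$ is good and $\Ex(gv,f)$ is invertible on $\cF$, then $\Ex(g,f)$ is invertible on $v'_\sharp\cF$.

Dividing covers are good, and open immersions are good by Theorem \ref{support}.
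By cancellation, goodness is Zariski local on $Y$.
Moreover, $g$ is good if $gv$ is good for some good $v$ with a section, since every $\cF$ is then a retract of $v'_\sharp v'^*\cF$.
By Propositions \ref{ambi} and \ref{node} and Example \ref{projspace}, all base changes of $\P^n\to\Spec\Z$ and of $C\to\A_\N$ are good.
Hence so are the projections from $S\times\A^n$, from $S\times\G_m^n$, and from
\[
N_t:=S\times_{\A_\N}N\qquad(t\in\Gamma(S,\cM_S)).
\]

Step 1. \emph{Strict smooth morphisms.}
It suffices to treat a strict \'etale $g$ with $S$ and $Y$ affine.
Choose a strict closed immersion $Y\to S\times\A^n$, and let $\delta\colon Y\to Y\times\A^n$ be its graph.
Remove from $Y\times\A^n$ the complement of the diagonal in the closed subscheme $Y\times_SY$.
This leaves an open $V$ such that $e\colon V\to S\times\A^n$ is strict \'etale and an isomorphism over $Y$.
The projection $v\colon V\to Y$ is good.

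By excision, $e_\sharp$ and $e^*$ are inverse to each other on objects vanishing outside $Y$, before and after base change along $f$.
Direct images commute with $e^*$ and preserve this vanishing condition.
So the exchange transformation for $e$ is invertible on $\delta'_*\cF$.
Since $S\times\A^n\to S$ is good, $\Ex(gv,f)$ is invertible on $\delta'_*\cF$, and hence $\Ex(g,f)$ is invertible on $v'_\sharp\delta'_*\cF$.
By excision we may compute $v'_\sharp\delta'_*$ in $Y'\times\P^n$.
Proposition \ref{ambi} then shows that it is the tensor product with an invertible object.
It is thus essentially surjective, and $g$ is good.

Step 2. \emph{The general case.}
By Lemma \ref{chart} and Step 1, we may assume $Y=S_Q$ with $P\to Q$ vertical.
Let $e_1,\ldots,e_m$ be the basis of $\N^m$, and choose $t_k\in P$ with $t_k-e_k\in Q$.
Let $Q_0\subset Q$ be the saturated submonoid generated by $P$ and all $e_k$ and $t_k-e_k$.
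Then $S_{Q_0}=N_{t_1}\times_S\cdots\times_SN_{t_m}$ is good over $S$.
Since $Q_0^\gp=Q^\gp$, the log scheme $S_Q$ is open in a log blow-up of $S_{Q_0}$.
Hence it is good over $S$.
\end{proof}

\begin{thm}
\label{projection}
For every proper $f\colon X\to S$, the canonical morphism
\[
f_*\cF\otimes\cG\to f_*(\cF\otimes f^*\cG)
\]
is an isomorphism for all $\cF\in\sT(X)$ and $\cG\in\sT(S)$.
\end{thm}
\begin{proof}
By Proposition \ref{generators}(2), we may take $\cG=g_\sharp1$ with $g$ vertical log smooth.
The morphism is then $\Ex(g,f)$ evaluated on $g'^*\cF$.
\end{proof}

\begin{prop}
\label{basechange}
Let $q\colon Z\to Y$ be a proper morphism in $\lSm_S$.
Then $q_*$ commutes with base change along every morphism $k\colon S'\to S$ of finite type.
\end{prop}
\begin{proof}
The question is local on $S'$.
By Lemma \ref{chart}(1), $k$ is locally a strict closed immersion into some $S_Q\times\A^n$ followed by the log smooth projection.
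So we may assume that $k$ is a strict closed immersion.
Let $k_Y$ and $k_Z$ be its base changes.

The image of $k_Y^*$ generates $\sT(Y\times_SS')$, by Lemma \ref{chart}(2) and the fact that smooth schemes lift locally along closed immersions.
Hence $k_{Y*}$ is conservative.
By Theorem \ref{projection}, it carries the base change morphism for $\cF$ to
\[
q_*(\cF\otimes q^*k_{Y*}1)\to q_*(\cF\otimes k_{Z*}1).
\]
This is invertible, since $k_{Y*}1$ and $k_{Z*}1$ are both pulled back from $k_*1$ by log smooth base change.
\end{proof}

\begin{prop}
\label{purity}
Let $i\colon Z\to V$ be a regular pair over $S$, let $f\colon V\to S$ be the structural morphism, and put $\cK_Z:=\fib(1\to i_*1)$.
There are natural isomorphisms
\[
f_\sharp(i_*1\otimes\cF)\simeq(fi)_\sharp\Sigma^{\rN_i}i^*\cF,
\qquad
(fu)_\sharp u^*\cF\simeq f_\sharp(\cK_Z\otimes\cF).
\]
\end{prop}
\begin{proof}
Let $\theta_\cF$ be the Gysin morphism of $i_*1\otimes\cF$ followed by the counit $i^*i_*1\to1$.
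Its composite with $f_\sharp\cF\to f_\sharp(i_*1\otimes\cF)$ is $\Gys$.
By \eqref{gysinseq}, both claims follow once $\theta_\cF$ is invertible.

We may take $\cF=M_V(V_1)$ with $V_1$ and $B$ as in Proposition \ref{gysin}(1).
Then $\theta_\cF$ is the image under $(B\to S)_\sharp$ of $\theta_1$ for the pair $Z\times_VV_1\to V_1$ over $B$.
By Proposition \ref{basechange} for $B\to\ul{B}$, the latter is the pullback of $\theta_1$ for the underlying smooth $\ul{B}$-schemes.
This is invertible by (P2).
\end{proof}

\section{Vertical morphisms}

For log schemes over $S$, a functor is called \emph{linear} if it is a colimit preserving functor of $\sT(S)$-modules.
The functors $f^*$, $f_\sharp$ for log smooth $f$, and $f_*$ for proper $f$ are linear, the last by Theorem \ref{projection}.
Their adjunctions are linear, and hence so are the exchange transformations between them.
We define $f_!$ by Deligne's method \cite{Del}.

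\begin{const}
\label{shriek}
Let $f\colon X\to S$ be separated of finite type.
Write $X_S$ for $\ul{X}$ with the log structure coming from $S$.
A Nagata compactification \cite{Con} of $\ul{f}$ gives a factorization
\[
X\xrightarrow{\pi}X_S\xrightarrow{j}\ol{X}_S\xrightarrow{p}S
\]
with $\pi$ and $p$ proper and $j$ an open immersion.
We put $f_!:=p_*j_\sharp\pi_*$.
This linear functor has a right adjoint $f^!$, and we put $\omega_f:=f^!1$.
\end{const}

\begin{lem}
\label{compose}
Up to linear isomorphism, $f_!$ is independent of the compactification, and $(fg)_!\simeq f_!g_!$.
We have $f_!\simeq f_*$ for proper $f$ and $f_!\simeq f_\sharp$ for an open immersion $f$.
\end{lem}
\begin{proof}
Two compactifications are dominated by a third, through proper morphisms that are isomorphisms over $\ul{X}$.
So independence follows from Theorem \ref{support}.
The last assertion follows by taking the compactifications $\ul{X}$ and $\ul{S}$.

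Let $g\colon Y\to X$.
Compactify $\ul{Y}$ over $\ol{X}$ by a scheme $\ol{Y}$, and let $Z\subset\ol{Y}$ be the preimage of $\ul{X}$.
Then $f_!g_!$ is computed along the chain
\[
Y\to Y_X\hookrightarrow Z_X\to Z_S\to X_S\hookrightarrow\ol{X}_S\to S,
\]
using $\sharp$ for the open immersions and $*$ for the other morphisms, which are proper.
By Theorem \ref{support} for $Z_X\to Z_S$ and $\ol{Y}_S\to\ol{X}_S$, we can replace it by
\[
Y\to Y_X\to Y_S\hookrightarrow Z_S\hookrightarrow\ol{Y}_S\to\ol{X}_S\to S.
\]
This chain computes $(fg)_!$.
\end{proof}

\begin{lem}
\label{diagonal}
Let $f\colon X\to S$ be separated log smooth, with diagonal $\Delta$ and second projection $p_2\colon X\times_SX\to X$.
Then there is a linear isomorphism $p_{2\sharp}\Delta_*\simeq\Sigma^{\Omega_f^1}$.
\end{lem}
\begin{proof}
Since $\Delta$ is proper, $p_{2\sharp}\Delta_*$ is the tensor product with $p_{2\sharp}\Delta_*1$.
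To compute this object, we glue the log products of Kato-Saito \cite[\S 4.2]{KS}.

Cover $X$ by finitely many affine opens $U_\alpha$ on which $f$ has charts $P_\alpha\to Q_\alpha$.
Let $W_\alpha$ be the subfunctor of $U_\alpha\times_SU_\alpha$ on which the two maps $Q_\alpha\to\ol{\cM}$ agree.
It is represented by a log \'etale monomorphism, and it has the chart $Q_\alpha\oplus Q_\alpha^\gp/P_\alpha^\gp$.
In particular, it is strict smooth over $X$ through either projection.

Let $W_{\alpha\beta}\subset W_\alpha$ be the locus where both projections land in $U_\beta$ and the two maps $Q_\beta\to\ol{\cM}$ agree.
This is a quasi-compact open.
The map $W_{\alpha\beta}\to W_\beta$ is strict, since both sides are strict over $X$, so it lands in $W_{\beta\alpha}$.
Thus $W_{\alpha\beta}=W_{\beta\alpha}$ as subfunctors of $X\times_SX$, and the triple intersections agree for the same reason.
The $W_\alpha$ therefore glue to a log \'etale morphism $e\colon W\to X\times_SX$ with $p_2e$ strict smooth.

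The pullbacks of $W_\alpha$ and $W_{\alpha\beta}$ along $\Delta$ are $U_\alpha$ and $U_\alpha\cap U_\beta$.
Hence the pullback of $W$ is $X$, and the base change of $\Delta$ is a section $\delta\colon X\to W$ of $p_2e$.
It is a strict closed immersion with conormal sheaf $\delta^*\Omega^1_{p_2e}\simeq\Omega_f^1$.
By Theorem \ref{projection}, $e_\sharp1\otimes\Delta_*1\simeq\Delta_*\Delta^*e_\sharp1\simeq\Delta_*1$, and the left side is $e_\sharp\delta_*1$.
Proposition \ref{purity} now gives
$p_{2\sharp}\Delta_*1\simeq(p_2e)_\sharp\delta_*1\simeq\Th(\Omega_f^1)$.
\end{proof}

\begin{thm}
\label{vertical}
Let $f\colon X\to S$ be separated, vertical, and log smooth.
Then there is a linear isomorphism $f_\sharp\simeq f_!\Sigma^{\Omega_f^1}$.
In particular, $\omega_f\simeq\Th(\Omega_f^1)$.
\end{thm}
\begin{proof}
Pull back the factorization $f=pj\pi$ along $f$.
The result is a factorization of $p_1\colon X\times_SX\to X$, which computes $p_{1!}$ by Lemma \ref{compose}.
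Theorem \ref{exchange}, applied to $p$ and to $\pi$, gives $f_\sharp p_{1!}\simeq f_!p_{2\sharp}$.
Using Lemmas \ref{compose} and \ref{diagonal}, we obtain
\[
f_\sharp\simeq f_\sharp p_{1!}\Delta_*\simeq f_!p_{2\sharp}\Delta_*\simeq f_!\Sigma^{\Omega_f^1}.
\]
Taking right adjoints gives the formula for $\omega_f$.
\end{proof}

\section{Poincar\'e duality}

When $f$ is not vertical, Theorem \ref{exchange} does not apply to $X\times_SX$, and the diagonal no longer computes $\omega_f$.
We work with right adjoints instead.

\begin{const}
\label{dualizing}
Let $f\colon X\to S$ be log smooth, and let $\Psi\colon\sT(X)\to\sT(S)$ be a linear functor with right adjoint $\Psi^R$.
Put $\omega_\Psi:=\Psi^R1$.
For $\cG\in\sT(S)$, the morphism $\Psi(\omega_\Psi\otimes f^*\cG)\simeq\Psi\omega_\Psi\otimes\cG\to\cG$ induces
\[
\alpha_\Psi\colon\omega_\Psi\otimes f^*\cG\to\Psi^R\cG,
\qquad
\beta_\Psi\colon f^*\cG\to\uHom(\omega_\Psi,\Psi^R\cG).
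\]
They have the following properties.
\begin{enumerate}[(a)]
\item They are identities for $\Psi=f_\sharp$.
Replacing $\Psi$ by $\Psi(\cL\otimes-)$ with $\cL$ invertible tensors $\alpha_\Psi$ with $\cL^{-1}$ and does not change $\beta_\Psi$.
\item For log smooth $g\colon V\to X$, we have $\alpha_{\Psi g_\sharp}\simeq g^*\alpha_\Psi$ and $\beta_{\Psi g_\sharp}\simeq g^*\beta_\Psi$, because $g^*$ commutes with internal homs.
\item Let $q\colon Z\to X$ be a proper morphism in $\lSm_S$, and take $\Psi=f_\sharp q_*$ and $\cA=q_*1$.
Then $q_*\alpha_\Psi$ and $q_*\beta_\Psi$ are the morphisms
\begin{equation}
\label{suave}
\cA^\vee\otimes f^*\cG\to\uHom(\cA,f^*\cG),
\qquad
\cA\otimes f^*\cG\to\uHom(\cA^\vee,f^*\cG)
\end{equation}
induced by evaluation.
\end{enumerate}
To see (c), note that $\Psi^R=q^!f^*$.
Theorem \ref{projection} gives $q_*\uHom(-,q^!-)\simeq\uHom(q_*-,-)$, and in particular $q_*q^!1\simeq\cA^\vee$.
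Together with the projection formula, this identifies the sources and targets.
Both morphisms then come from the pairing $q_*q^!1\otimes q_*1\to q_*q^!1\to1$, which is the evaluation.
\end{const}

\begin{prop}
\label{pair}
Let $f'\colon X'\to S$ be separated, vertical, and log smooth, and let $D=D_1+\cdots+D_a$ be a relative strict normal crossing divisor.
Put
\[
\pi\colon X:=(X',D)\to X',\quad f:=f'\pi,\quad \Psi:=f'_\sharp\pi_*,\quad \cK:=\cK_{D_1}\otimes\cdots\otimes\cK_{D_a}.
\]
Then $\pi_*\alpha_\Psi$ and $\pi_*\beta_\Psi$ are isomorphisms, and
\[
f_\sharp\pi^*\simeq f'_\sharp(\cK\otimes-),
\qquad
\pi_*\omega_f\simeq\Sigma^{\Omega^1_{f'}}\cK.
\]
\end{prop}
\begin{proof}
For $J\subset\{1,\ldots,a\}$, let $i_J\colon D_J\to X'$ be the intersection of the $D_k$ with $k\in J$.
Near $D_k$, a local equation makes each of $X'$, $(X',D_1+\cdots+D_{k-1})$, and $D_J$ with $k\notin J$ log smooth over $S\times\A^1$.
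By log smooth base change, the formation of $i_{k*}1$ therefore commutes with pullback from $X'$ to the other two.
This has two consequences.
First, applying Proposition \ref{purity} $a$ times gives $f_\sharp\pi^*\simeq f'_\sharp(\cK\otimes-)$, and taking right adjoints gives $\pi_*1\simeq\cK^\vee$.
Second, Theorem \ref{projection} gives $\bigotimes_{k\in J}i_{k*}1\simeq i_{J*}1$, so $\cK$ is the total fiber of the cube $J\mapsto i_{J*}1$.

Let $\cU\subset\sT(X')$ be the thick subcategory of those $\cA$ for which both morphisms \eqref{suave}, formed for $f'$, are invertible for all $\cG$.
Since $X'$ and $D_J$ are vertical over $S$, Theorem \ref{vertical} and Lemma \ref{compose} give a linear isomorphism $f'_\sharp i_{J*}\simeq(f'i_J)_\sharp(\cL\otimes-)$ with $\cL$ invertible.
By (a) and (c), $i_{J*}1\in\cU$.
Hence $\cK\in\cU$.

Taking $\cG=1$, we find $\cK\simeq\cK^{\vee\vee}$.
The two morphisms \eqref{suave} for $\cK^\vee$ are then those for $\cK$ in the opposite order.
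Thus $\pi_*1\in\cU$, and (c) shows that $\pi_*\alpha_\Psi$ and $\pi_*\beta_\Psi$ are invertible.
Finally,
\[
\pi_*\omega_f\simeq\pi_*\pi^!\omega_{f'}\simeq\uHom(\pi_*1,\Th(\Omega^1_{f'}))\simeq\Sigma^{\Omega^1_{f'}}\cK.\qedhere
\]
\end{proof}

\begin{thm}
\label{main}
Let $f\colon X\to S$ be a separated log smooth morphism. Then
\[
f_!(\omega_f\otimes-)\xrightarrow{\simeq}f_\sharp,
\qquad
\omega_f\otimes f^*(-)\xrightarrow{\simeq}f^!.
\]
For every separated log smooth $g\colon Y\to X$, we have $\omega_{fg}\simeq\omega_g\otimes g^*\omega_f$.
If $f$ is proper and $\cF\in\sT(X)$ is dualizable, then $f_\sharp\cF$ is dualizable with dual $f_*(\cF^\vee)$.
\end{thm}
\begin{proof}
The second morphism is $\alpha_{f_!}$, and the first is obtained from $\beta_{f_!}$ by passing to left adjoints.
We show that $\alpha_{f_!}$ and $\beta_{f_!}$ are invertible.

Let $v\colon V\to X$ be vertical log smooth with $V=(V',D)$ elementary over $S$.
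Write $\pi\colon V\to V'$ and $p\colon V'\to S$.
All these morphisms are separated since $V$ is quasi-affine.
By Proposition \ref{generators}(3), the functors $\pi_*v^*$ are jointly conservative.
Theorem \ref{vertical} applies to both $v$ and $p$.
With Lemma \ref{compose}, it gives linear isomorphisms
\[
f_!v_\sharp\simeq(fv)_!\Sigma^{\Omega_v^1}\simeq p_!\pi_*\Sigma^{\Omega_v^1}\simeq p_\sharp\pi_*(\pi^*\cL\otimes-).
\]
Here $\cL:=\Th(\Omega_v^1)\otimes\Th(\Omega_p^1)^{-1}$ is defined on $V'$ because $\ul{V}=\ul{V'}$.
Put $\Psi:=p_\sharp\pi_*$.
By (a) and (b) in Construction \ref{dualizing},
\[
\pi_*v^*\alpha_{f_!}\simeq\cL^{-1}\otimes\pi_*\alpha_\Psi,
\qquad
\pi_*v^*\beta_{f_!}\simeq\pi_*\beta_\Psi.
\]
These are invertible by Proposition \ref{pair}, which proves the two isomorphisms.

Applying the second one to $g$, we get $\omega_{fg}\simeq g^!\omega_f\simeq\omega_g\otimes g^*\omega_f$.
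For the last assertion, Theorem \ref{projection} gives
\[
\uHom(f_\sharp\cF,\cG)\simeq f_*(\cF^\vee\otimes f^*\cG)\simeq f_*(\cF^\vee)\otimes\cG.\qedhere
\]
\end{proof}

\begin{exm}
In Proposition \ref{pair}, assume that $f'$ is proper.
For instance, $X'$ may be a proper strictly semistable family with a horizontal boundary $D$.
Then $M_S(X)\simeq f_*\omega_f$ is the total fiber of the cube $J\mapsto(f'i_J)_*\Th(i_J^*\Omega_{f'}^1)$.
Its dual is therefore the total cofiber of
\[
J\mapsto(f'i_J)_\sharp\bigl(\Th(i_J^*\Omega^1_{f'})^{-1}\bigr).
\]
This is the Thom spectrum of $-\Omega^1_{f'}$ on $X'$ relative to $D$, as in Atiyah duality for manifolds with boundary.
For a strict smooth projective $X'$ and one divisor, compare \cite[Theorem 8.3]{Par}.
\end{exm}

\section{Failure of invertibility}

In this section we show that no invertible twist can replace $\omega_f$ for a nonvertical $f$.
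We detect this in Park's $\A^1$-local theory.

Let $L\colon\sT(S)\to\SH(S)$ be the localization at two classes of morphisms in $\lSm_S$ and their Tate twists: the projections $Y\times\A^1\to Y$, and the open immersions $U\to Y$ such that $U$ contains all points of $Y$ vertical over $S$.
These classes are stable under base change and under composition with log smooth morphisms of bases \cite[\S 2.5]{logA1}; the verification is pointwise and needs no noetherian hypothesis.
So $L$ is monoidal and commutes with $f^*$ and $f_\sharp$.
We use two results of \cite{logA1}.
On separated schemes of finite type over a field, $\SH$ is the Morel-Voevodsky category.
For the standard log point $Z$ over a field $k$, the cohomology of $Z$ with coefficients in $\SH(k)$ equals that of $\G_m$, so $\SH(Z)\neq0$.

\begin{thm}
\label{sharp}
Let $f\colon X\to S$ be separated log smooth.
If $\omega_f$ is invertible, then $f$ is vertical.
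\end{thm}
\begin{proof}
Suppose that $f$ is not vertical.
Take $V=(V',D)$ with $D\neq\emptyset$ as in Proposition \ref{generators}(1), and let $B$ be as in Definition \ref{elementary}.
After shrinking $V$, we may assume that it is strict smooth over $B\times\A_\N$, that $D=\{x=0\}\neq\emptyset$ for the coordinate $x$, and that the sheaves of differentials of $p\colon V\to B$ and $p'\colon V'\to B$ are free of rank $d$.
By Theorem \ref{vertical} and the composition formula in Theorem \ref{main}, $\omega_p$ is invertible.

Step 1. \emph{We have $L\omega_p\simeq1(d)[2d]$.}
Let $t$ be an interior element of a chart of $B$.
For $Y\in\lSm_V$, let $Y_n\to Y$ be the subfunctor where $x$ divides $t^n$.
It is an open chart of the log blow-up of $Y$ along $(x,t^n)$.
We claim that for $n\gg0$, it contains all points of the blow-up that are vertical over $B$.
This can be checked on finitely many charts of $Y$, where $x$ and $t$ are linear functions on the dual cone.
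The cone of a point outside $Y_n$ has a ray with $x>nt$, and this is a ray of the original cone.
For $n\gg0$, every such ray has $t=0$, so the point is not vertical.
This proves the claim.

It follows that $LM_B(Y_n)\simeq LM_B(Y)$ for $n\gg0$.
Since $1_V$ is pulled back from $B$, we get $1\simeq\lim_nj_{n*}1$ in $\SH(V)$, where $j_n\colon V_n\to V$.
Consequently,
\begin{equation}
\label{limit}
\cE\simeq\lim_nj_{n*}j_n^*\cE
\end{equation}
for every dualizable $\cE\in\SH(V)$.

Take $\cE:=L\omega_p(-d)[-2d]$.
As $V_n$ is vertical over $B$ and vertical log \'etale over $V$, Theorems \ref{vertical} and \ref{main} give $j_n^*\cE\simeq1$.
For $m\geq n\gg0$, the ring map $\End(1_{V_m})\to\End(1_{V_n})$ is an equivalence.
Hence a trivialization of $j_n^*\cE$ extends uniquely to a trivialization of each $j_m^*\cE$.
By \eqref{limit}, these come from a morphism $1\to\cE$.
Its cofiber is dualizable and vanishes on every $V_m$, so it is zero by \eqref{limit}.

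Step 2. \emph{Restriction to the boundary.}
Let $\pi\colon V\to V'$ and $i\colon D\to V'$.
For $\cF\in\sT(V')$, Theorems \ref{main} and \ref{vertical} and Proposition \ref{pair} give
\[
p_\sharp(\omega_p^{-1}\otimes\pi^*\cF)(d)[2d]\simeq p'_\sharp(\pi_*1\otimes\cF),
\qquad
p_\sharp\pi^*\cF\simeq p'_\sharp(\cK_D\otimes\cF).
\]
By Step 1, the left sides agree after applying $L$.

The objects $\pi_*1$ and $\cK_D$ are pulled back from their analogues on $B\times\A^1$.
Let $\cA_B$ and $\cK^0_B$ be the restrictions of these analogues to the zero section.
Taking $\cF=i_*1$ and using Proposition \ref{purity}, we obtain
\begin{equation}
\label{absurd}
L(M_B(D)\otimes\cA_B)\simeq L(M_B(D)\otimes\cK^0_B).
\end{equation}
Let $k$ be the residue field of a closed point of $D$.
Choose a morphism $Z\to V$ over this point from the standard log point over $k$, and pull \eqref{absurd} back to $Z$.
The pullback of $M_B(D)$ has $1$ as a summand, since $D\times_BZ\to Z$ has a section.
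So does the pullback of $\cA_B$, through the counit $\pi^*\pi_*1\to1$.
Hence the left side is nonzero in $\SH(Z)$.

By Proposition \ref{basechange}, the pullback of $\cK^0_B$ to $Z$ is also the pullback of $\cK^0_{\Spec k}$.
To reach a contradiction, it remains to show $L\cK^0_{\Spec k}=0$.
Let $s\colon\Spec k\to\A^1_k$ be the origin, and consider the algebra $\cA:=Ls^*s_*1$.
By localization in the Morel-Voevodsky category, $Ls_*1\simeq s_*\cA$.
Apply $(\A^1_k\to\Spec k)_\sharp$, using Proposition \ref{purity} on the left and homotopy purity on the right.
This gives $1(1)[2]\simeq\cA(1)[2]$.
An algebra whose underlying object is isomorphic to $1$ has an invertible unit.
Therefore $L\cK^0_{\Spec k}=\fib(1\to\cA)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHI} T.~Annala, M.~Hoyois, and R.~Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

\bibitem{Ayo} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (I)}, Ast\'erisque 314 (2007).

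\bibitem{logDM} F.~Binda, D.~Park, and P.~A.~{\O}stv{\ae}r, \emph{Triangulated categories of logarithmic motives over a field}, Ast\'erisque 433 (2022).

\bibitem{logSH} F.~Binda, D.~Park, and P.~A.~{\O}stv{\ae}r, \emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem{Cat} \emph{Categorical motivic spectra and categorical motives}, arXiv:2612.38636.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem{Con} B.~Conrad, \emph{Deligne's notes on Nagata compactifications}, J. Ramanujan Math. Soc. 22 (2007), 205--257.

\bibitem{Del} P.~Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{Har} R.~Hartshorne, \emph{On the De Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975), 5--99.

\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine-Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

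\bibitem{KS} K.~Kato and T.~Saito, \emph{On the conductor formula of Bloch}, Publ. Math. IH\'ES 100 (2004), 5--151.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{NO} C.~Nakayama and A.~Ogus, \emph{Relative rounding in toric and logarithmic geometry}, Geom. Topol. 14 (2010), 2189--2241.

\bibitem{Ogu} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Univ. Press, 2018.

\bibitem{thesis} D.~Park, \emph{Triangulated categories of motives over fs log schemes}, arXiv:1707.09435.

\bibitem{logA1} D.~Park, \emph{$\A^1$-homotopy theory of log schemes}, arXiv:2205.14750.

\bibitem{logshriek} D.~Park, \emph{Log motivic exceptional direct image functors}, arXiv:2403.06692.

\bibitem{logsix} D.~Park, \emph{Motivic six-functor formalism for log schemes}, arXiv:2403.07645.

\bibitem{Par} D.~Park, \emph{Poincar\'e duality in logarithmic motivic homotopy theory}, arXiv:2602.14574.

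\bibitem{MSlog} D.~Park, \emph{Motivic spectra are logarithmic}, arXiv:2612.15717.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem{Tang} L.~Tang, \emph{The $\mathbf{P}^1$-motivic Gysin map}, arXiv:2604.24888.

\bibitem{Zhang} R.~Zhang, \emph{Grothendieck's six-functor formalism for non-$\A^1$-invariant motivic theory}, arXiv:2612.38029.

\end{thebibliography}
\end{document}
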